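# Cover-free families beyond the Erdős–Frankl–Füredi threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,r)$ be the maximum size of an $r$-cover-free family on $n$ points. Huang and Liu proved that $f(n,r)=n$ for $n\le r^2+r+1$, and Hu and Zhang extended this to $n\le r^2+2r$. We prove that, for large $r$ and all $n\le 2.1r^2$,
$$f(n,r)\le\max\Big\{n,\ \frac n{r+1}\Big\lfloor\frac{n-1}r\Big\rfloor\Big\}.$$
This is asymptotically tight throughout the range, and it shows that affine planes are the unique largest families on $(r+1)^2$ points. We also prove that $f(n,r)=O(r^{j+1})$ for $n\le(4j-\varepsilon)r^2$. For $j=1$ the constant $4$ is best possible.

## 1. Introduction

A family of nonempty sets is *$r$-cover-free* if no member is contained in the union of at most $r$ others. Singletons show that $f(n,r)\ge n$. Put $T(r)=\min\{n:f(n,r)>n\}$.

**Previous results.** Erdős, Frankl and Füredi [4] conjectured that $T(r)=(1+o(1))r^2$, and more strongly that $T(r)\ge(r+1)^2$. Shangguan and Ge [13] proved $T(r)\ge\frac{15+\sqrt{33}}{24}r^2$. Huang and Liu [8] proved $T(r)\ge r^2+r+2$. Hu and Zhang [7] then proved $T(r)\ge(r+1)^2$, which is tight when $r+1$ is a prime power.

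These results determine $f(n,r)$ only for $n<(r+1)^2$. For larger $n$ there are the general bounds of D'yachkov and Rykov [2], Ruszinkó [12] and Füredi [6]. The last of these is
$$f(n,r)\le r+\binom n{\lceil (n-r)/\binom{r+1}2\rceil},$$
which is $O(r^{2\lceil 2c\rceil})$ for $n\le cr^2$. To our knowledge, even $f((r+1)^2,r)$ was not known for any large $r$.

In the other direction, Kautz and Singleton [10] used the graphs of polynomials of degree at most $j$ to show that
$$f((jr+1)q,\,r)\ge q^{j+1}\qquad\text{for every prime power }q>jr.\tag{1}$$

**New results.** Our first theorem extends Johnson's bound [9] for packings by $(r+1)$-sets to cover-free families with arbitrary set sizes and intersections.

**Theorem 1.** *There is $r_0$ such that for all $r\ge r_0$ and $1\le n\le2.1r^2$,*
$$f(n,r)\le\max\Big\{n,\ \frac n{r+1}\Big\lfloor\frac{n-1}r\Big\rfloor\Big\}.$$
*If moreover $n>r^2+r+1$, then every $r$-cover-free family on $n$ points with $\frac{n(n-1)}{r(r+1)}$ members is a Steiner system $S(2,r+1,n)$.*

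For $n\le r^2+2r$ the bound equals $n$. So for $r\ge r_0$ the theorem contains the main results of [7] and [8], neither of which is used in the proof. Unlike those results, it says nothing about small $r$.

**Theorem 2.** *For every integer $j\ge1$ and every $c<4j$ there is a constant $C$ such that $f(n,r)\le Cr^{j+1}$ whenever $n\le cr^2$.*

Put $T_\lambda(r)=\min\{n:f(n,r)>\lambda n\}$, so that $T_1=T$.

**Corollary 3.** *Let $r$ be large.*

1. *If $q=r+1$ is a prime power, then $f(q^2+i,r)=q^2+q+i$ for $0\le i\le q-2$. For $i=0$ the only extremal families are affine planes.*
2. *If $q=r+1$ is a power of $2$, then $f(2q^2-q,r)=4q^2-1$.*
3. *$f(n,r)=(1+o(1))\,n^2/r^2$ for $r^2\le n\le2.1r^2$. Moreover, $T_\lambda(r)=(\lambda+o(1))r^2$ for fixed $1\le\lambda<2.1$.*
4. *If $\lambda=\lambda(r)\to\infty$ and $\lambda\le r$, then $T_\lambda(r)=(4+o(1))r^2$.*
5. *$f(\lfloor cr^2\rfloor,r)$ is $\Theta(r^2)$ for $1<c<4$, $\Theta(r^3)$ for $4<c<8$, and $\Theta(r^4)$ for $9<c<12$.*

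*Proof.* The upper bounds on $f$, and so the lower bounds on $T_\lambda$, follow from the two theorems. For part 1, add $i$ singletons to an affine plane. For part 2, use a Steiner system $S(2,q,2q^2-q)$ from [1]. For part 3, use singletons if $n\sim r^2$, and otherwise use (1) with $j=1$ and the largest prime $q\le n/(r+1)$. For parts 4 and 5, use (1) with the least prime $q>jr$, taking $j=2$ in part 4. ∎

**Method and credits.** The main new tool, Lemma 4, replaces a covering number by an almost additive "value". It plays the role of the Frankl–Rödl theorem [5], but is proved using the multilinear extension from game theory [11]. We combine it with Johnson's second-moment argument [9] and the Eisenberg–Gale convex program [3]. Counting private pairs goes back to [4, 13], and removing large members to [2, 12]. The use of Stehlík's theorem in this problem is due to Huang and Liu [8].

**Notation.** A point or pair is *private* if it lies in exactly one member of the family $\mathcal F$. Deleting a private point and the member containing it preserves cover-freeness.

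Suppose that $\mathcal F$ is $r$-cover-free and has no private points, and let $A\in\mathcal F$. A *trace* of $A$ is a subset of $A$ contained in another member. For $S\subseteq A$, let $\kappa(S)=\kappa_A(S)$ be the least number of traces covering $S$. The function $\kappa$ is monotone and subadditive, with $\kappa(S)\le|S|$ and $\kappa(A)\ge r+1$. We write $A-x$ for $A\setminus\{x\}$.

## 2. Valuations

Let a set $V$ be partitioned into parts called *clusters*. A *valuation* is a monotone subadditive function $v$ on the subsets of $V$ such that $v(\emptyset)=0$, $v(P)\le1$ for every cluster $P$, and $v(S)=\sum_Pv(S\cap P)$ for all $S$.

**Lemma 4.** *For $L\in\mathbb N$ and $0<\rho<1$ there is $K=K(L,\rho)$ with the following property. Let $V\subseteq A$ be partitioned into clusters that are traces, and suppose every trace contained in $V$ has fewer than $L$ points. Then there are a valuation $v$ and a set $E$ of at most $K|V|$ pairs, each meeting two clusters, such that*

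- *$v(V)\ge\kappa(V)-\rho|V|$;*
- *$v(Q)\le1$ for every trace $Q\subseteq V$ containing no pair of $E$.*

*Proof.* For $t\in[0,1]$, form a random set $S\subseteq V$ as follows. Independently for each cluster $P$, let $S\cap P$ be a uniformly random subset of $P$ with probability $\rho$, all of $P$ with probability $(1-\rho)t$, and empty otherwise. Write $\mathbb E_t$ for the expectation. For $D\subseteq P$ put
$$X_D=\kappa((S\setminus P)\cup D)-\kappa(S\setminus P)\in\{0,1\},\qquad g(D)=\int_0^1\mathbb E_tX_D\,dt.$$
For $C\subseteq P$ define
$$v(C)=(1-\rho)\max_{D\subseteq P}\big(g(D\cup C)-g(D)\big),\tag{2}$$
and extend $v$ additively over clusters. Since $g$ is monotone, so is $v$, and $v(P)=(1-\rho)g(P)\le1$. Adding two sets to $D$ one after the other shows that $v$ is subadditive. Also $\frac d{dt}\mathbb E_t\kappa(S)=(1-\rho)\sum_P\mathbb E_tX_P$, so
$$v(V)=\mathbb E_1\kappa(S)-\mathbb E_0\kappa(S)\ge\kappa(V)-\rho|V|.$$

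Fix $D\subseteq P$. A *pattern* is an event $\mathcal E$ prescribing $S\cap P'$ for fewer than $L$ clusters $P'\ne P$. These clusters form its *support*. For every $t$, a pattern has probability at least $\pi=(\rho2^{-L})^L$. Put $\theta=\rho/(2L)$, and call $\mathcal E$ *bad for $D$* if
$$\Big|\int_0^1\mathbb E_t(X_D\mid\mathcal E)\,dt-g(D)\Big|>\theta.$$
Patterns $\mathcal E_i$ with disjoint supports are independent, so their centred indicators are orthogonal. Bessel's inequality gives
$$\pi\sum_i\big(\mathbb E_t(X_D\mid\mathcal E_i)-\mathbb E_tX_D\big)^2\le1.$$
By integration and Cauchy–Schwarz, a collection of bad patterns with disjoint supports has at most $1/(\pi\theta^2)$ elements.

Take a maximal such collection for each $D\subseteq P$, and let $N(P)$ be the union of all their supports. Then $|N(P)|\le2^LL/(\pi\theta^2)$, and $N(P)$ meets the support of every pattern that is bad for some $D\subseteq P$. Let $E$ consist of all pairs joining a cluster $P$ to a cluster in $N(P)$. Then $|E|\le K|V|$ for a suitable $K$.

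Let $Q$ be a trace containing no pair of $E$. Suppose it meets the clusters $P_1,\dots,P_k$ in $C_1,\dots,C_k$, so that $k<L$. Let $D_i$ attain the maximum in (2) for $C_i$. Obtain $S^i$ from $S$ by resetting its intersection with $P_h$ to $D_h\cup C_h$ for $h\le i$, and to $D_h$ for $h>i$. Since $S^k=S^0\cup Q$,
$$\sum_{i=1}^k\big(\kappa(S^i)-\kappa(S^{i-1})\big)\le1.$$
The expectation of the $i$th term equals that of $X_{D_i\cup C_i}-X_{D_i}$, conditioned on a pattern whose support avoids $N(P_i)$. Integrating over $t$ gives
$$\sum_i\big(g(D_i\cup C_i)-g(D_i)\big)\le1+2L\theta=1+\rho.$$
Hence $v(Q)\le1$. ∎

The next lemma chooses clusters so that few members contain a pair of $E$.

**Lemma 5.** *For $c\ge1$ and $0<\varepsilon<1$ there is $L$ such that for every function $\eta:\mathbb N\to(0,1)$ there is $M_0$ with the following property.*

*Let $\mathcal F$ be an $r$-cover-free family without private points on $n\le cr^2$ points, and let $\mathcal W\subseteq\mathcal F$ have size $m\ge M_0r$. Then there are an integer $M\le M_0$ and a family $\mathcal G\subseteq\mathcal W$ with $|\mathcal G|\ge(1-\varepsilon)m$. Each $A\in\mathcal G$ has a subset $A^\ast$ partitioned into clusters, a valuation $v_A$ on $A^\ast$, and a set $E_A$ of at most $M_0r$ pairs, such that:*

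(a) *$|A^\ast|\le Lr$, and $|A^\ast\cap B|<L$ for all $B\in\mathcal F\setminus\{A\}$.*

(b) *Every cluster has fewer than $L$ points, and altogether at most $Mr^2$ distinct sets occur as clusters.*

(c) *$v_A(A^\ast)\ge(1-\varepsilon)r$, and $v_A(Q)\le1$ for every trace $Q\subseteq A^\ast$ containing no pair of $E_A$.*

(d) *Call $B\in\mathcal G\setminus\{A\}$ exceptional for $A$ if $B^\ast$ contains a pair of $E_A$. At most $\eta(M)m$ members are exceptional for $A$.*

*Proof.* Put $\tau=\varepsilon/6$, $L=\lceil c/\tau^2\rceil$ and $K=K(L,\tau/L)$. We take $M_0$ large in terms of all the constants below.

*Trimming.* As long as possible, choose a member of $\mathcal W$ with more than $cr/\tau$ points outside those already chosen. At most $\tau r$ members are chosen. Discard them, and remove their union from every other $A\in\mathcal W$. This leaves at most $cr/\tau\le\tau Lr$ points of $A$.

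From what is left of $A$, successively remove traces of size at least $L$. This takes at most $\tau r$ steps. Let $d(x)$ be the degree of $x$ in $\mathcal W$. The sum of $d(x)$ over the remaining points of $A$ is at most $Lr+Lm\le2Lm$. Remove the at most $\tau r$ points with $d(x)>2Lm/(\tau r)$. The resulting set $A'$ satisfies the bounds in (a), and $\kappa(A')\ge(1-3\tau)r$.

*Popular pairs.* Let $d'(xy)$ be the number of sets $A'$ containing $x$ and $y$. Let $\Gamma(\delta)$ be the graph of pairs with $d'(xy)\ge\delta m/r$. For each $x$ we have
$$\sum_{y\ne x}\binom{d'(xy)}2\le L\binom{d(x)}2.$$
So if $\delta m/r\ge2$, then $\Gamma(\delta)$ has maximum degree at most $8L^3/(\tau\delta)^2$. It therefore has at most $M(\delta)r^2$ connected vertex sets of size at most $L$, where the integer $M(\delta)$ depends only on $c,\varepsilon,\delta$.

*Choosing a scale.* Put $\delta_1=1$ and
$$\delta_{i+1}=\min\{\delta_i,\ \eta(M(\delta_i))/(KL)\},\qquad\Gamma_i=\Gamma(\delta_i).$$
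Let $N_i$ be the sum over $A$ of the number of components of $\Gamma_i[A']$. Then $Lrm\ge N_1\ge N_2\ge\cdots$, so $N_i-N_{i+1}\le\tau^2mr$ for some $i\le\lceil L/\tau^2\rceil$. Fix this $i$ and put $M=M(\delta_i)$.

The clusters of $A$ are those components of $\Gamma_{i+1}[A']$ that are traces and are connected in $\Gamma_i$. Let $A^\ast$ be their union. This gives (b).

Summed over all $A$, at most $\tau^2mr$ components fail to be connected in $\Gamma_i$. A point in a component that is not a trace lies in a $\Gamma_{i+1}$-connected non-trace of size at most $L$: either the component itself or a connected $L$-subset of it. Such a set is contained in only one member. Summed over all $A$, there are thus at most $LM(\delta_{i+1})r^2\le\tau^2mr$ such points.

Discard the at most $2\tau m$ members having more than $\tau r$ such components or more than $\tau r$ such points. Let $\mathcal G$ consist of the remaining members. Each has $\kappa(A^\ast)\ge(1-5\tau)r$, so Lemma 4 gives (c) with $|E_A|\le KLr$. No pair of $E_A$ is an edge of $\Gamma_{i+1}$. Hence at most $KLr\cdot\delta_{i+1}m/r\le\eta(M)m$ members are exceptional for $A$. ∎

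## 3. Proof of Theorem 2

We may assume that $c\ge1$ and that $r$ is large. After deleting at most $n$ members, we have a family $\mathcal F$ without private points. Let $m=|\mathcal F|$.

Choose $0<\varepsilon\le1/6$ with $c'=4j(1-3\varepsilon)^2>c$, and put $\gamma=1/c-1/c'$. Apply Lemma 5 with $\mathcal W=\mathcal F$ and
$$\eta(M)=\frac{\gamma\,b(M)}{16L2^L},\qquad b(M)=\frac{(\varepsilon/j)^{2j}}{4M^j}.$$
(If $m<M_0r$, there is nothing to prove.)

Fix $A\in\mathcal G$ and write $v=v_A$. Let $\mathcal X_A$ consist of the $\lceil\varepsilon r\rceil$ clusters of largest value, and let $W\le1$ be the least of their values. The other clusters each have value at most $W$, and their total value is at least $R=(1-3\varepsilon)r\ge r/2$.

For each of these other clusters $P$ with $s_P=\sum_{y\in P}v(\{y\})>0$, put $u(y)=v(\{y\})/\sqrt{s_P}$ for $y\in P$. Put $u=0$ elsewhere. For nonempty $C\subseteq P$,
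$$\sum_{y\in C}u(y)^2\le\max_{y\in C}v(\{y\})\le v(C)\le W,$$
while
$$\sum_{y\in P}u(y)=\sqrt{s_P}\ge\sqrt{v(P)}\ge v(P)/\sqrt W.$$
Thus $\sum_yu(y)\ge R/\sqrt W$. Let $u_A\in\mathbb R^n$ be $u$ scaled to have sum $1$. Its entries are at most $W/R\le2/r$.

Suppose that $B\ne A$ is not exceptional for $A$ and that $|\mathcal X_A\cap\mathcal X_B|\ge j$. Then $1\ge v(A^\ast\cap B^\ast)\ge jW+\sum_{y\in B^\ast}u(y)^2$, so
$$\sum_{y\in B^\ast}u_A(y)^2\le\frac{W(1-jW)}{R^2}\le\frac1{4jR^2}=\frac1{c'r^2}.$$
If also $A$ is not exceptional for $B$, Cauchy–Schwarz gives
$$u_A\cdot u_B\le1/(c'r^2).\tag{3}$$

For a set $\mathcal T$ of $j$ clusters, let $d_{\mathcal T}$ count the $A\in\mathcal G$ with $\mathcal T\subseteq\mathcal X_A$. Put
$$t(A,B)=\binom{|\mathcal X_A\cap\mathcal X_B|}j,\qquad\Sigma=\sum_{A,B\in\mathcal G}t(A,B)=\sum_{\mathcal T}d_{\mathcal T}^2.$$
There are at most $(Mr^2)^j$ sets $\mathcal T$, and $\sum d_{\mathcal T}\ge\frac m2(\varepsilon r/j)^j$. Hence $\Sigma\ge b(M)m^2$. Since each $u_A$ has sum $1$,
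$$\frac\Sigma{cr^2}\le\sum_{\mathcal T}\Big\|\sum_{A:\,\mathcal T\subseteq\mathcal X_A}u_A\Big\|^2=\sum_{A,B}t(A,B)\,u_A\cdot u_B.$$

Each diagonal term is at most $r^j\cdot2/r$. There are at most $2\eta(M)m^2$ ordered pairs in which one member is exceptional for the other, and by (a) each contributes at most $2^L\cdot4L/r^2$. Inequality (3) applies to all other nonzero terms. Therefore
$$\gamma b(M)m^2\le\gamma\Sigma\le2mr^{j+1}+8L2^L\eta(M)m^2.$$
By the choice of $\eta$, this gives $m\le4r^{j+1}/(\gamma b(M_0))$. ∎

## 4. Theorem 1: critical families

From now on $r$ is large and $n\le2.1r^2$. Call an $r$-cover-free family *critical* if it has no private points and $\kappa_A(A-x)\le r$ for all members $A$ and all $x\in A$. Then $\kappa(A)=r+1$ and $\kappa(A-x)=r$.

**Proposition 6.** *If $\mathcal F$ is critical and $|\mathcal F|\le5r^2$, then $(r+1)|\mathcal F|\le n\lfloor(n-1)/r\rfloor$. If in addition some pair lies in two members, then $r(r+1)|\mathcal F|<n(n-1)$.*

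*Proof of Theorem 1 from Proposition 6.* Let $U(n)$ be the claimed bound. Then $U(n)\ge U(n-1)+1$ and $U(n)\le4.41r^2$. Take the least $n$ for which the bound fails, and a family with $\lfloor U(n)\rfloor+1$ members and minimum total size. By minimality of $n$, it has no private points. It is critical, since if $\kappa(A-x)>r$ we could replace $A$ by $A-x$. This contradicts Proposition 6.

Now let $|\mathcal F|=n(n-1)/(r(r+1))>n$. This number exceeds $U(n-1)+1$, so no $r$-cover-free family of this size has a private point. Delete points from members one at a time, preserving cover-freeness, until the family is critical. By Proposition 6 no pair now lies in two members. All members then have size $r+1$, so the family is a Steiner system.

Suppose a deletion took place, and let the last one remove $x$ from $A$. Just before it, the block through $x$ and a point of $A-x$ was covered by $A$ and at most $r-1$ other blocks. This is impossible, so $\mathcal F$ itself is a Steiner system. ∎

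Fix $\mathcal F$ as in Proposition 6. We use the following consequence of Stehlík's theorem [14], as stated in [8, Lemma 2.2].

> Let $\mathcal H$ be closed under subsets, with union $V$, and suppose its two-element members form a connected graph on $V$. If the least number of members covering $V$ is $t$, and every $V-x$ can be covered by $t-1$ members, then $|V|\ge2t-1$.

For $A\in\mathcal F$, let $V_1,V_2,\dots$ be the components of the graph of non-private pairs in $A$, and put $t_i=\kappa(V_i)$. Every trace lies in one component. So $\sum t_i=r+1$, and $\kappa(V_i-x)=t_i-1$ for $x\in V_i$. Thus $|V_i|\ge2t_i-1$, and $t_i\ge2$ if $|V_i|\ge2$.

Call $x$ *isolated in $A$* if $\{x\}$ is a component. Put $\ell_A(x)=1$ in that case and $\ell_A(x)=2/3$ otherwise. On a component with at least two points, $\ell_A$ sums to at least $t_i+(t_i-2)/3$. Hence
$$\sum_{x\in A}\ell_A(x)\ge r+1.\tag{4}$$

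Call $A$ *tame* if all $t_i\le r/4$, and *wild* otherwise. For $x,y\in A$, call $y$ a *private partner* of $x$ if the pair $xy$ is private. An isolated point has at least $r$ private partners. Every point of a tame member has at least $3r/4$, namely the points of the other components. A wild member satisfies
$$|A|\ge5r/4,\qquad\sum_{x\in A}\ell_A(x)\ge13r/12.\tag{5}$$

**Lemma 7.** *Let $I\subseteq S\subsetneq A\in\mathcal F$. There is $J\subseteq I$ with*
$$|J|\ge\min\big\{|I|,\ r-|S|+\max(|I|/2,\kappa(I))\big\}$$
*such that no choice of traces $Q_x\ni x$, one for each $x\in J$, covers $A\setminus S$.*

*Proof.* Pick $z\in A\setminus S$ and partition $A-z$ into $r$ traces. Keep the parts that meet $S\setminus I$ or contain at least two points of $I$. Their number $k$ satisfies
$$k\le|S\setminus I|+\min(|I|/2,\ |I|-\kappa(I)).$$
The points of $S$ outside the kept parts belong to $I$, and there are at most $r-k$ of them. Extend them to a set $J\subseteq I$ of size $\min(|I|,r-k)$. If traces $Q_x$ covered $A\setminus S$, then together with the kept parts they would cover $A$ by at most $r$ traces. ∎

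Let $\mathcal W$ be the family of wild members, and let $m=|\mathcal W|$. We prove Proposition 6 in two cases.

## 5. Few wild members: $m\le r^{3/2}$

For $x\in A$, define the *free partners* of $x$ in $A$ as follows. If $A$ is tame, they are its private partners. If $A$ is wild, they are the $y\in A-x$ such that $xy$ lies in no other wild member. For fixed $x$, the sets of free partners in different members are disjoint.

Let $\varphi_A(x)$ be the number of free partners. Define the *load*
$$a_A(x)=\begin{cases}1&\text{if $x$ is isolated in $A$,}\\ \min\{2/3,\ \varphi_A(x)/(1.001r)\}&\text{otherwise.}\end{cases}$$
Proposition 6 follows from the next two claims by double counting.

**Claim A.** *Every member $A$ satisfies $\sum_{x\in A}a_A(x)\ge r+1$.*

*Proof.* If $A$ is tame, then $a_A=\ell_A$ and (4) applies. Let $A$ be wild.

Repeatedly remove a trace containing at least an $r^{-0.9}$ fraction of the remaining points. After $\lceil3r^{0.9}\log r\rceil$ steps nothing would remain, which is impossible as $\kappa(A)>r$. So the process stops at a set $I$ with $\kappa(I)\ge r-o(r)$ that meets every other member in fewer than $r^{-0.9}|I|$ points.

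The other wild members cover at most $r^{-0.3}|I|^2$ ordered pairs of $I$, and have at most $r^{0.6}|I|$ incidences with $I$. Call $x\in I$ *good* if $\varphi_A(x)\ge3r/4$ and $x$ lies in at most $r^{0.7}$ other wild members. All but $o(|I|)$ points of $I$ are good, and $a_A=\ell_A$ on good points. If $|I|\ge1.6r$, we are done. Assume $|I|<1.6r$.

We show that whenever $I\subseteq S\subsetneq A$ and $|S|<1.6r$, some $y\in A\setminus S$ satisfies
$$\varphi_A(y)\ge1.999r-|S|.\tag{6}$$
Lemma 7 gives $J\subseteq I$ with $|J|\ge2r-|S|-o(r)$. If (6) fails for every $y\in A\setminus S$, then each such $y$ has at least $r/2000$ good points of $J$ that are not free partners of it. Independently for each good $x\in J$, choose a uniformly random other wild member through $x$, if there is one. A given $y$ is missed with probability at most $\exp(-r^{0.3}/2000)<1/n$. So some choice covers $A\setminus S$, contrary to Lemma 7.

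Starting from $S=I$, add points satisfying (6) until $S=A$ or $|S|\ge1.6r$. In either case $\sum_S\ell_A\ge16r/15$, using (5). The sum of $\ell_A-a_A$ over $I$ is $o(r)$. By (6), the point added when $|S|=k$ has $\ell_A-a_A\le\max(0,k/r-1.33)$. Over $k<1.6r$ these terms sum to at most $0.037r$. The total load is therefore at least $1.02r$. ∎

**Claim B.** *Every point $x$ satisfies $\sum_{A\ni x}a_A(x)\le\lfloor(n-1)/r\rfloor$. If $x$ is non-isolated in some member, the sum is less than $(n-1)/r$.*

*Proof.* Suppose $x$ is isolated in $d_0$ members and non-isolated in $A_1,\dots,A_d$. Put
$$\Lambda=\sum_ia_{A_i}(x)\le2d/3,\qquad N=\Big|\bigcup_i(A_i-x)\Big|.$$
Then $d_0r+N\le n-1$. It suffices to show, for $d\ge1$, that $N\ge r\lceil\Lambda\rceil$ and $N>r\Lambda$.

Disjointness of the sets of free partners gives $N\ge1.001r\Lambda$, which suffices if $\Lambda\ge1000$. Suppose $\Lambda<1000$. Since $\kappa(A_i)=r+1$, the set $A_i$ has at least $r+2-i$ points outside $A_1\cup\dots\cup A_{i-1}$. Therefore
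$$N\ge kr-\binom{k-1}2\qquad(1\le k\le d).$$
If $d\le2$, take $k=d$. If $d\ge3$, then $\lceil\Lambda\rceil\le d-1$. Taking $k=\lceil\Lambda\rceil+1$ gives $N>r\lceil\Lambda\rceil$ for large $r$. ∎

## 6. Many wild members: $m>r^{3/2}$

Let $\Pi$ be the number of ordered pairs of distinct points contained in a wild member. We shall prove that, for an absolute constant $\gamma>0$,
$$\Pi\ge(1+\gamma)r^2m.\tag{7}$$
By (4), each tame member has at least $r(r+1)$ ordered private pairs. So (7) gives
$$n(n-1)\ge r(r+1)|\mathcal F|+(\gamma r^2-r)m>r(r+1)|\mathcal F|+nr,$$
which implies both assertions of Proposition 6.

To prove (7) we use different loads.

**Lemma 8.** *Let $\mathcal B$ be a family on $n$ points, let $x$ be a point, and let $b>0$. Let $Y_x$ be the set of $y\ne x$ lying in a member of $\mathcal B$ together with $x$. There are loads $a_B(x)\in[0,b]$, for $x\in B\in\mathcal B$, with the following properties, where $\nu_{A,x}(y)$ is the sum of $a_B(x)$ over all $B\ne A$ containing $x$ and $y$:*
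$$r\sum_{B\ni x}a_B(x)\le|Y_x|,\tag{8}$$
$$\sum_{y\in A-x}\frac1{a_A(x)+\nu_{A,x}(y)}\le r\quad\text{whenever }a_A(x)<b.\tag{9}$$

*Proof.* For $y\in Y_x$ put $\Omega_y=\sum_{B\ni x,y}a_B(x)$. Maximize $\sum_y\log\Omega_y-r\sum_Ba_B(x)$ over loads in $[0,b]$. At a maximum all $\Omega_y$ are positive. The derivative with respect to $a_A(x)$ is $\sum_{y\in A-x}1/\Omega_y-r$. It is nonpositive if $a_A(x)<b$, which is (9). It is nonnegative if $a_A(x)>0$. Multiplying it by $a_A(x)$ and summing over $A$ gives (8). ∎

By (8), the total load at each point is at most $2.1r$. Also, $\mathcal B$ covers at least $r\sum_{B,x}a_B(x)$ ordered pairs. When $A$ is fixed, we abbreviate $a_A(x)$ to $a(x)$ and $\nu_{A,x}$ to $\nu_x$.

### 6.1. Flat members

Put $\xi=10^{-6}$. Call a wild member $A$ *flat* if it has a nonempty subset $I$ with $|I|\le r$ in which every point has at least $(1-\xi)r$ private partners in $I$.

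**Lemma 9.** *Apply Lemma 8 to the family of flat members, with $b=2$. Then every flat $A$ has $\sum_{x\in A}a(x)\ge(1+\xi)r$.*

*Proof.* Suppose not. By (9), $a(x)\ge1-\xi$ on $I$. Since $|I|\ge(1-\xi)r$, we get $\sum_I(a(x)-1+\xi)\le3\xi r$. So $I'=\{x\in I:a(x)\le1.001\}$ has at least $0.99r$ points. For $x\in I'$, (9) gives
$$\sum_{y\in A\setminus I}\frac1{1+\nu_x(y)}\le1.001r-(1-\xi)r\le0.002r.\tag{10}$$
In particular, $x$ has at most $0.002r$ private partners outside $I$.

Let $Z$ consist of the points of $A\setminus I$ with more than $r/10$ private partners in $I'$. Then $|Z|\le0.02r$, so $S=I\cup Z$ is a proper subset of $A$ by (5). Lemma 7, applied to $I'\subseteq S$, gives $J\subseteq I'$ with $|J|\ge0.47r$. Split $J$ into $J_1$ and $J_2$ with $|J_1|\ge0.21r$ and $|J_2|\ge r/4$.

Independently for each $x\in J_1$, let $Q_x=A\cap B$ with probability $a_B(x)/(2.1r)$, for each flat $B\ne A$ through $x$. With the remaining probability let $Q_x=\{x\}$. Let $\bar\nu(y)$ be the mean of $\nu_x(y)$ over $x\in J_1$. A point $y\in A\setminus S$ is missed with probability at most
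$$e^{-\bar\nu(y)/10}\le10/(1+\bar\nu(y)).$$
By convexity and (10), some choice misses at most $0.02r$ points of $A\setminus S$.

Each missed point forms a non-private pair with at least $r/4-r/10>0.02r$ points of $J_2$. So we can greedily cover the missed points by such pairs, using distinct points of $J_2$. This contradicts Lemma 7. ∎

If at least $(1-\xi/2)m$ wild members are flat, Lemma 9 proves (7). We may therefore assume that at least $\xi m/2$ wild members are not flat.

### 6.2. Two inequalities

Define $\psi(w)$ to be $\frac54,\ \frac98,\ \frac{11}{10},\ 1$ on the intervals $[0,\frac16),\ [\frac16,\frac14),\ [\frac14,\frac12),\ [\frac12,1]$ respectively.

The next lemma is a relative of the covering inequality of Hu and Zhang [7], for sets with costs. Its proof is different.

**Lemma 10.** *Let $P$ be a cluster of a valuation $v$, and put $w_y=v(\{y\})$. There are numbers $z_y\ge0$ with $\sum_{y\in C}z_y\le v(C)$ for all $C\subseteq P$, and*
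$$\sum_{y\in P}\psi(w_y)\sqrt{w_yz_y}\ge v(P).$$

*Proof.* Points with $w_y=0$ do not affect $v$, so we delete them. Let $z$ maximize the displayed sum subject to the constraints, and let $\Phi$ be the maximum. All $z_y$ are positive, since the square root has infinite slope at $0$.

There are Lagrange multipliers $\mu_C\ge0$, supported on nonempty sets whose constraints are tight, such that
$$\mu(y):=\sum_{C\ni y}\mu_C=\tfrac12\psi(w_y)\sqrt{w_y/z_y}.$$
It follows that
$$\sum_C\mu_Cv(C)=\frac\Phi2=\sum_y\frac{\psi(w_y)^2w_y}{4\mu(y)}.\tag{11}$$

Suppose $\Phi<v(P)\le1$. Starting at $0$, lay intervals of lengths $\mu_C$ end to end, in non-increasing order of $v(C)$. Choose an independent uniform point in each of $[0,1),[1,2),\dots$, and select the sets whose intervals are hit. Each $C$ is selected with probability at most $\mu_C$.

Sets containing $y$ have value at least $w_y$. By (11), their intervals lie in $[0,k)$, where $k=\lceil1/(2w_y)\rceil$. So $y$ is uncovered with probability at most
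$$\Big(1-\frac{\mu(y)}k\Big)^k\le\frac1{\mu(y)}\Big(\frac k{k+1}\Big)^{k+1}\le\frac{\psi(w_y)^2}{4\mu(y)}.$$
The last step holds because $4(k/(k+1))^{k+1}$ equals $1,\frac{32}{27},\frac{81}{64}$ for $k=1,2,3$, and is always less than $4/e$.

Cover the uncovered points by singletons. By subadditivity and (11), taking expectations gives $v(P)\le\Phi$, a contradiction. ∎

**Lemma 11.** *Let $0\le z\le w\le1$. Put $h(w)=\max(w,2/3)$ and*
$$p=\psi(w)\sqrt{wz},\qquad u=\sqrt{h(w)z},\qquad\theta=(1-w)\,h(1-w).$$
*Then $p\le u\le1$, and there is $\phi\in[p,1]$ with*
$$2(u-p)+\phi\,(1-2.11\theta)\ge u^2+0.003\,u\,\mathbf 1_{\{w<2/3\}}.$$

*Proof.* The first assertion follows from $\psi(w)^2w\le h(w)\le1$. If $w=0$, take $\phi=0$. For $w\ge1/3$ we have $2.11\theta\le1.41(1-w)$. If $w\ge2/3$, take $\phi=1$. Then $u=p\le w$, and $1-1.41(1-w)\ge w^2$, as required.

Let $0<w<2/3$, and write $z=t^2w$ with $0\le t\le1$. Then $1.997u\ge1.63t\sqrt w$ and $u^2\le2tw/3$. Taking $\phi=t\phi_0$, it suffices to find $\phi_0\in[\psi w,1]$ such that
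$$F:=1.63\sqrt w-(2\psi+\tfrac23)w+\phi_0(1-2.11\theta)\ge0,$$
where $\psi=\psi(w)$.

For $w\ge1/3$ take $\phi_0=1$. Then
$$F\ge\begin{cases}1.63\sqrt w-1.46w-0.41&\text{on }[\frac13,\frac12),\\ 1.63\sqrt w-1.26w-0.41&\text{on }[\frac12,\frac23).\end{cases}$$
Both functions are concave. At the endpoints of their intervals the first exceeds $0.04$ and $0.01$, and the second exceeds $0.11$ and $0.08$.

For $w<1/3$ take $\phi_0=\psi w$. Then
$$F/w=1.63w^{-1/2}-\tfrac23-\psi\,\big(1+2.11(1-w)^2\big).$$
For fixed $\psi\le5/4$ this decreases on $(0,\frac13]$, because $w^{3/2}(1-w)<0.13$ there. At $(w,\psi)=(\frac16,\frac54),(\frac14,\frac98),(\frac13,\frac{11}{10})$ it exceeds $0.24$, $0.13$ and $0.02$ respectively. ∎

### 6.3. Completion of the proof

Apply Lemma 5 to $\mathcal W$ with $c=2.1$, $\varepsilon=10^{-17}$ and the constant function $\eta=\varepsilon/(80L^4)$. This is possible since $m>r^{3/2}$. Then apply Lemma 8 to $\{A^\ast:A\in\mathcal G\}$ with $b=L$. Put $R=(1-\varepsilon)r$ and $\beta=r/R$.

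Fix $A\in\mathcal G$. For $y\in A^\ast$ let $w_y=v_A(\{y\})$. Take $z_y$ from Lemma 10 on each cluster, and define $p_y,u_y,\theta_y$ as in Lemma 11. By Lemma 5(c), we may scale $z$ down so that $\sum p_y=R$. Then take $\phi_y$ from Lemma 11.

For a function $F$ on $A^\ast$ write $\langle F\rangle=R^{-1}\sum_yF_y$. Put
$$\sigma=\langle u\rangle\ge\langle p\rangle=1,\qquad s=\langle u\,\mathbf 1_{\{w<2/3\}}\rangle.$$
By Cauchy–Schwarz, and since $u_y=p_y$ when $w_y\ge2/3$,
$$\frac{\sigma^2}{\beta L}\le\langle u^2\rangle\le\sigma\le1+s.\tag{12}$$

*The load at one point.* Let $x\in A^\ast$ lie in the cluster $P$. Suppose that $B\ne A$ is not exceptional for $A$ and that $x\in B^\ast$. Then $Q=(A^\ast\cap B^\ast)\setminus P$ has value at most $1-w_x$. Hence $\sum_Qz_y\le1-w_x$, and $w_y\le1-w_x$ for every $y\in Q$. It follows that $\sum_Qu_y^2\le\theta_x$.

Let $e_x$ be the number of members $B$ exceptional for $A$ with $x\in B^\ast$. We obtain
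$$\sum_{y\in A^\ast\setminus P}u_y^2\,\nu_x(y)\le2.1r\theta_x+L^2e_x.$$
If $a(x)<L$, apply the inequality $1/t\ge2\beta u_y-\beta^2u_y^2t$ to the terms of (9) with $y\notin P$. This gives
$$r\ge2\beta(\sigma R-L)-\beta^2\big(a(x)R\langle u^2\rangle+2.1r\theta_x+L^2e_x\big),$$
and therefore
$$\beta a(x)\langle u^2\rangle\ge2\sigma-1-2.11\theta_x-\frac{4L+2L^2e_x}r.\tag{13}$$
If $a(x)=L$, then (13) follows from (12), since $\sigma^2\ge2\sigma-1$.

*The total load.* We have $\sum_xe_x\le L\eta m\le5L\eta r^2$. So the error terms in (13) satisfy
$$\Big\langle\frac{4L+2L^2e}r\Big\rangle\le\frac{8L^2}r+20L^3\eta\le\frac\varepsilon{2L}\le\varepsilon\langle u^2\rangle.$$
Multiply (13) by $\phi_x/R$ and sum over $x$. We have $\phi\le1$, $\langle\phi\rangle\ge1$ and $\sigma-1=\langle u-p\rangle\ge0$. Lemma 11 then gives
$$\begin{aligned}\beta\langle a\rangle\langle u^2\rangle&\ge\big\langle2(u-p)+\phi(1-2.11\theta)\big\rangle-\varepsilon\langle u^2\rangle\\&\ge(1-\varepsilon)\langle u^2\rangle+0.003s.\end{aligned}$$
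By (12),
$$\sum_{x\in A^\ast}a(x)\ge(1-\varepsilon)^2r\Big(1-\varepsilon+\frac{0.003s}{1+s}\Big).\tag{14}$$

*If $s\le\xi/4$, then $A$ is flat.* Let $H=\{y\in A^\ast:w_y\ge2/3\}$. Then
$$|H|\ge\sum_{y\in H}p_y\ge(1-s)R\ge(1-\xi/2)r.$$
A non-private pair in $H$ lies inside a cluster or belongs to $E_A$, since otherwise it would violate Lemma 5(c). So $H$ has only $O(r)$ non-private pairs. Take $\lceil(1-\xi/2)r\rceil$ points of $H$, and delete the $O(\sqrt r)$ of them that lie in more than $\sqrt r$ such pairs. The remaining set shows that $A$ is flat.

By the assumption made after Lemma 9, at least $(\xi/2-\varepsilon)m$ members of $\mathcal G$ are not flat. Each of them has $s>\xi/4$, and so $0.003s/(1+s)\ge\xi/2000$. Summing (14) over $\mathcal G$ and using (8), we get
$$\Pi\ge(1-\varepsilon)^2\Big((1-\varepsilon)^2+\Big(\frac\xi2-\varepsilon\Big)\frac\xi{2000}\Big)r^2m\ge(1+10^{-16})\,r^2m.$$
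This proves (7), and with it Proposition 6 and Theorem 1. ∎

**Remark.** We do not claim that the constant $2.1$ in Theorem 1 is optimal. By (1) with $j=2$, it cannot be replaced by any constant greater than $4$.
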